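\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[english]{babel}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\dd}{{\rm d}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\hs}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ad}{ad}

\title{Gapless Hall Hamiltonians on higher Hopf bundles}
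\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider interacting particles in the lowest eigenspace of the gauged Laplacian of a monopole bundle over $\CP^d$. For $d=1$, the parent Hamiltonian of the Laughlin state at filling $1/3$ is known to have a spectral gap which is uniform in the number of particles. We prove that for $d\geq2$, and thus for the four-dimensional Hall effect, no Laughlin exponent $m\geq2$ gives such a gap. In flat space the spectrum is the whole half-line. On $\CP^d$ the energies become dense in the half-line at every filling factor up to and including the Laughlin one, provided the number of particles missing from the Laughlin state tends to infinity, however slowly. The low energies are detected by a zero mode on a K3 surface which is destroyed by a change of complex structure.
\end{abstract}

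\section{Introduction}

Two questions lie behind this paper. One comes from the geometry of line bundles and the other from the Hall effect, and the first is used to answer the second.

The geometric question concerns a positive line bundle $L$ on a compact complex manifold $X$. Fix an integer $m\geq2$. A \emph{zero mode} with $N$ particles is a holomorphic section of $L^{\boxtimes N}$ on $X^N$, symmetric for $m$ even and antisymmetric for $m$ odd, which vanishes to order at least $m$ wherever two points meet. For large flux, the index theorem counts the holomorphic sections of $L$, so their number is unchanged by small deformations of $(X,L)$. One may ask whether this is also true of the zero modes, for all $N$ at once.

The physical question goes back to Haldane's version \cite{H83} of the Laughlin states \cite{L83}, in which particles move on a sphere around a magnetic monopole. The one-particle Hamiltonian is the gauged Laplacian of the Hopf bundle, and it is diagonalized by a Casimir operator. This construction has been carried to the four-sphere \cite{ZH}, to the projective spaces $\CP^d$ \cite{KN}, and to noncommutative spheres by Landi \cite{La06} and by Landi, Reina and Zampini \cite{LRZ}, whose paper was our starting point. In each case the aim is a new model of the Hall effect. For a fractional effect, Landau levels are not enough: one also wants an energy gap for the interaction whose ground states are the zero modes.

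On the ordinary sphere this gap was established only recently. For $m=3$ it is proved in \cite{OAI,SK}, for large flux and uniformly in the number of particles; \cite{OAI} also treats the plane. The constant is improved in \cite{Gao}, and bosonic models are discussed in \cite{ST}. The corresponding Hamiltonians in higher dimensions have been studied as models of incompressible liquids \cite{CL,WKD}, but we know of no theorem on their gap.

We answer both questions in the negative. For every $m\geq2$ and every $d\geq2$, the pseudopotential Hamiltonian $H$ on the Fock space over the lowest Landau level of $\IC^d$ has
$$
\spec(H)=[0,\infty)
$$
(Theorem~\ref{th:flat}). Together with \cite{OAI}, this shows that for $m=3$ there is a gap if and only if $d=1$. On $\CP^d$, let $N_L$ be the number of particles in the Laughlin state. The $N$-particle energies become dense in $[0,\infty)$ whenever $N\to\infty$ and $N_L-N\to\infty$ (Theorem~\ref{th:proj}). This covers the four-dimensional models of \cite{KN} and \cite{ZH}, which are the cases $d=2$ and $d=3$. For fermions in flat space, no other many-body pseudopotential with the same zero modes has a gap either. We do not decide what happens when $N_L-N$ stays bounded, in particular for $N=N_L$. All our manifolds are commutative.

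The plan is the following. Sect.~\ref{se:ham} describes the Landau levels of the Hopf bundles, the Hamiltonians and their flat limit. In Sect.~\ref{se:pair} the interaction is written in terms of pair fields, in a form that makes sense on any manifold with a large flux. In Sect.~\ref{se:k3} we find a zero mode on a K3 surface which does not survive a deformation, and which therefore acquires a small positive energy. In Sect.~\ref{se:loc} we show that a gap in flat space would forbid such energies. The spectrum is obtained in Sect.~\ref{se:spec}. Standard facts on second quantization and on Bergman kernels are collected in App.~\ref{se:app}.

\section{The Hall Hamiltonians}\label{se:ham}

We begin with one particle, then introduce the interaction, and finally let the flux go to infinity. Inner products are linear in the second argument.

\subsection{The lowest Landau level}

Consider the line bundle of degree $n>0$ associated with the Hopf bundle $\mathrm S^{2d+1}\to\CP^d$. Its sections are the functions on the sphere of weight $n$ under $\mathrm U(1)$. The gauged Laplacian differs from the Laplacian of the sphere by the Casimir of $\mathrm U(1)$. Its eigenspaces are therefore the harmonic polynomials of bidegree $(n+s,s)$, with energies
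$$
s(s+n+d)+\tfrac12 nd, \qquad s=0,1,2,\dots
$$
For $d=1$ these are the classical limits of the energies in \cite{LRZ}. The lowest Landau level, $s=0$, is $\fh_n=H^0(\CP^d,\co(n))$. For $d=3$ it is also the lowest level of the instanton model on $\mathrm S^4$ with isospin $n/2$ \cite{ZH,KN}. In affine coordinates rescaled by $\sqrt n$, it consists of the polynomials on $\IC^d$ of degree at most $n$. The monomials are orthogonal, with
\begin{equation}\label{norms}
\norm{z^\alpha}^2=\alpha!\,\frac{n^{|\alpha|}(n-|\alpha|)!}{n!}.
\end{equation}

\subsection{The pseudopotentials}

The integer $m\geq2$ is fixed throughout. For a Hilbert space $\fh$, let $\cf_N(\fh)\subset\fh^{\otimes N}$ be the symmetric tensors if $m$ is even and the antisymmetric ones if $m$ is odd, and let $\cf(\fh)=\bigoplus_N\cf_N(\fh)$. When $\fh$ consists of holomorphic sections, let $P$ be the orthogonal projection in $\fh\otimes\fh$ whose kernel is the space of sections vanishing to order at least $m$ on the diagonal. The Hamiltonian is
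\begin{equation}\label{ham}
H=\sum\nolimits_{i<j}P_{ij},
\end{equation}
and its kernel is the space of zero modes. On $\cf_N(\fh_n)$ we denote it by $H_{N,n}$. For $d=1$ it is Haldane's sum of the projections on relative angular momenta less than $m$.

The $m$-th power of a Slater determinant of monomials of degree at most $\lfloor n/m\rfloor$ is a zero mode. Thus $H_{N,n}$ has ground state energy zero for
$$
N\leq N_L(n):=\binom{\lfloor n/m\rfloor+d}{d}.
$$
When $m$ divides $n$ and all these monomials are used one gets the Laughlin state. Its filling factor $N_L(n)/\dim\fh_n$ tends to $m^{-d}$.

A non-negative operator has a \emph{gap} $\gamma>0$ if its spectrum does not meet $(0,\gamma)$. Two operators, each bounded by a multiple of the other, have the same kernel, and one has a gap if and only if the other does. The strengths of the individual pseudopotentials are thus irrelevant to the existence of a gap.

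\subsection{The flat limit}\label{se:flat}

From now on $\fh$ denotes the space of entire functions on $\IC^d$ which are square integrable for $e^{-|z|^2}\dd z$, where $\dd z$ is the Lebesgue measure divided by $\pi^d$. It has the orthonormal basis $e_\alpha=z^\alpha/\sqrt{\alpha!}$ and carries the unitary magnetic translations
$$
(W(y)f)(z)=e^{z\cdot\bar y-|y|^2/2}f(z-y),
$$
which we let act diagonally on tensors. In the coordinates $s=(z_1+z_2)/\sqrt2$ and $u=(z_1-z_2)/\sqrt2$, the projection $P$ retains the terms of degree less than $m$ in $u$. We reserve the letter $H$ for the operator \eqref{ham} on $\cf(\fh)$. It preserves the number of particles and the total degree, so it is a direct sum of finite matrices.

\begin{lemm}\label{le:lim}
Let $\lambda$ be an eigenvalue of $H$ with $N$ particles and total degree $D$. Then $\lambda$ is the limit, as $n\to\infty$, of eigenvalues of $H_{N,n}$ in total degree $D$.
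\begin{proof}
For $n\geq D$, neither the space of polynomials of total degree $D$ nor its subspaces $\ker P_{ij}$ depend on $n$. By \eqref{norms} the inner products converge to the flat one, so the projections converge too.
\end{proof}
\end{lemm}

\section{The pair fields}\label{se:pair}

To compare different manifolds we need a version of $H$ which is the integral of a local density. We first say precisely in which sense a manifold with a large flux looks flat.

\subsection{Manifolds with a large flux}

Let $X_k$ be compact complex manifolds of dimension $d$, each with a Riemannian metric and a Hermitian holomorphic line bundle $L_k$. Write $\dd x$ for the Riemannian volume divided by $\pi^d$, and give $\fh(X_k)=H^0(X_k,L_k)$ the $L^2$ product.

\begin{defi}\label{de:flat}
The sequence is \emph{asymptotically flat} if each $x\in X_k$ is the centre of a holomorphic chart $\varphi_x:\{|z|<R_k\}\to X_k$, with $R_k\to\infty$, carrying a holomorphic frame of $L_k$. Charts and frames depend measurably on $x$ and are subject to two conditions.
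\begin{itemize}
\item[(i)] As $k\to\infty$, the metric tends to the Euclidean one, the squared length of the frame to $e^{-|z|^2}$, and the reproducing kernel of $\fh(X_k)$ to $e^{z\cdot\bar w}$. The convergence is uniform in $x$ and for $z,w$ in compact sets.
\item[(ii)] Balls of radius $r$ have volume at most $C(1+r)^{2d}$, and the pointwise norm of the reproducing kernel is at most $Ce^{-c\dist(x,x')}$.
\end{itemize}
\end{defi}

Here and below $c,C$ denote positive constants which depend neither on $k$ nor on the number of particles. The letter $X$ will stand for $X_k$ with $k$ large, or for $\IC^d$. In the latter case the local expression of $f$ at the point $y$ is $W(-y)f$.

Define $e^x_\alpha\in\fh(X)$ by requiring that $\hs{e^x_\alpha}{f}$ be the coefficient of $e_\alpha$ in the Taylor series of the local expression of $f$ at $x$. On $\IC^d$ this gives $e^y_\alpha=W(y)e_\alpha$. For $|\alpha|,|\beta|<m$, the Cauchy estimates give
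\begin{equation}\label{overlap}
\big|\langle e^x_\alpha,e^{x'}_\beta\rangle\big|\leq Ce^{-c\dist(x,x')},\qquad
\kb{e^x_\alpha}{e^x_\alpha}\leq C\int_{\dist(x,w)\leq1}\kb{e^w_0}{e^w_0}\,\dd w .
\end{equation}
The flat functional $\hs{e^y_\alpha}{\cdot\,}$ involves only derivatives of order at most $|\alpha|$ at $y$. It can thus be applied to the local expressions of sections in one fixed chart $\varphi_x$. We call $\hat e^y_\alpha\in\fh(X_k)$ the vector representing the result.

\begin{lemm}\label{le:chart}
Let $x'=\varphi_x(y)$. Then $(e^{x'}_\alpha)_{|\alpha|<m}=U\,(\hat e^y_\alpha)_{|\alpha|<m}$ and $e^{x'}_0=U_{00}\,\hat e^y_0$, for a scalar matrix $U$ such that $U^*U\to1$ as $k\to\infty$, uniformly in $x$ and for bounded $y$.
\begin{proof}
Both families are bases for the functionals on $(m-1)$-jets at $x'$, so $U$ exists. Take any sequence of triples $(k,x,y)$ with $k\to\infty$ and $y$ convergent. By (i), along a subsequence the holomorphic maps $\varphi_x^{-1}\varphi_{x'}$ converge to an isometry $z\mapsto y+gz$, with $g$ unitary. The ratio of the two frames is holomorphic, and its limiting modulus is given by (i). Along a further subsequence, the change of local expression therefore tends to $f\mapsto e^{i\theta}(W(-y)f)(gz)$. The phase and the rotation $g$ act unitarily on the coefficients of the $e_\alpha$ of each degree.
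\end{proof}
\end{lemm}

\subsection{The fields and their commutator}

We use the annihilation operators $a(v)$ and the $j$-body operators $\LL_j(w)$ of App.~\ref{se:fock}. For $|\alpha|<m$, let $b^x_\alpha$ be the projection of $e^x_0\otimes e^x_\alpha$ on $\cf_2$, and put
$$
B_\alpha(x)=a(b^x_\alpha)=a(e^x_\alpha)a(e^x_0),\qquad
H^X=\int_X\sum\nolimits_{|\alpha|<m}B_\alpha(x)^*B_\alpha(x)\,\dd x .
$$
The kernel of $H^X$ is the space of zero modes. For $X=\IC^d$ we write $H^\flat$. Thus
$$
H^\flat=\LL_2(p),\qquad p=\int\sum\nolimits_\alpha\kb{b^y_\alpha}{b^y_\alpha}\,\dd y .
$$

\begin{lemm}\label{le:comp}
The operator $p$ is supported on $\ct:=P\cf_2(\fh)$, where $c\leq p\leq C$. Hence $H^\flat$ has a gap if and only if $H$ does.
\begin{proof}
On $\fh\otimes\fh$ the translations act only on the variable $s$, and irreducibly. By Schur orthogonality, the integral of the translates of an operator of finite rank is a multiple of its partial trace over $s$. The vector $e_0\otimes e_\alpha=e_\alpha((s-u)/\sqrt2)$ has degree less than $m$ in $u$, and its part independent of $s$ is $\pm2^{-|\alpha|/2}e_\alpha(u)$. The sum over $\alpha$ of the partial traces is therefore supported on the polynomials in $u$ of degree less than $m$, and is positive definite there. It remains to project on $\cf_2$.
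\end{proof}
\end{lemm}

For $\Psi\in\cf_N$ we regard $\eta=B\Psi$, with components $\eta_\alpha(x)=B_\alpha(x)\Psi$, as an $L^2$ function on $X$ with values in a finite sum of copies of $\cf_{N-2}$. On all such functions define
$$
A=H^X+\cc,\qquad \cc_{\alpha\beta}(x,x')=[B_\alpha(x),B_\beta(x')^*].
$$
Here $H^X$ acts on the values and $\cc$ is the integral operator with the given kernel. Since pair fields commute with each other, one has, at every point of $X$,
\begin{equation}\label{inter}
AB\Psi=BH^X\Psi .
\end{equation}
For $d=1$, the passage from $\Psi$ to $\eta$ is the `cluster extraction' of \cite{ST}, and it corresponds to the normal ordering of $H^2$ in \cite{OAI,SK}. The bound on the occupation of a coherent orbital in the next proof is also of the kind used in \cite{ST}.

\begin{lemm}\label{le:ker}
For each $\kappa>0$ there is $C_\kappa$ such that, with $\Lambda=(C_\kappa+\kappa H^X)^{1/2}$ and $|\alpha|<m$,
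\begin{equation}\label{ker}
\norm{a(e^x_\alpha)\Lambda^{-1}}\leq1,\qquad
\norm{\Lambda^{-1}\cc(x,x')\Lambda^{-1}}\leq e^{-c\dist(x,x')} .
\end{equation}
For each $N$ the operator $A$ is bounded and self-adjoint, and for some $c_0$ independent of $N$ and $k$,
\begin{equation}\label{coerc}
A+c_0\geq1+\tfrac12H^X .
\end{equation}
\begin{proof}
For fermions, $\norm{a(e)}=\norm e$. For bosons, the inequality $l\leq1+\sqrt{l(l-1)}$ for integers $l\geq0$ gives
$$
\norm{a(e^w_0)\xi}^2\leq C\norm\xi^2+\norm\xi\,\norm{B_0(w)\xi}.
$$
In both cases \eqref{overlap} yields $\norm{a(e^x_\alpha)\xi}^2\leq C\norm\xi^2+C\norm\xi\hs{\xi}{H^X\xi}^{1/2}$. This implies the first bound, with any constant in place of $1$.

By \eqref{wick}, an entry of $\cc(x,x')$ is a finite sum of scalars and of multiples of operators $a(e^{x'}_\mu)^*a(e^x_\nu)$. Every coefficient contains an inner product estimated in \eqref{overlap}, and the second bound follows. Finally, $\int e^{-c\dist(x,x')}\dd x'\leq C$. For $\kappa$ small, the Schur test then gives $\pm\cc\leq C+\frac12H^X$.
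\end{proof}
\end{lemm}

\section{The zero modes on a K3 surface}\label{se:k3}

In this section $d=2$. The zero mode we need is a product of Slater determinants, as in the parton construction of \cite{Jain}. Its factors belong to two different line bundles, and we deform the surface in a direction along which only the product bundle stays holomorphic.

\subsection{The line bundles}

Let $X_0\subset\CP^3$ be the Fermat quartic, a K3 surface. For $\zeta^4=-1$, the equations $x_0=\pm\zeta x_1$, $x_2=\pm\zeta x_3$, with equal signs, define two disjoint lines $\ell_1,\ell_2$ on it, each of self-intersection $-2$. For $k$ large the bundles $M_i=\co(k)\otimes\co(-\ell_i)$ are very ample. With $g=2k^2-k$, one has
\begin{equation}\label{numbers}
M_1^2=M_2^2=2g-2,\qquad M_1\cdot M_2=2g,\qquad h^0(M_1)=h^0(M_2)=g+1=:N,
\end{equation}
the last by Riemann--Roch and Kodaira vanishing. Let $\Phi_i$ be the Slater determinant of a basis of $H^0(M_i)$. Then $\Psi_0$ below is a non-trivial zero mode for the bundle $L$:
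$$
\Psi_0=\Phi_1\Phi_2^{\,m-1},\qquad
L=M_1\otimes M_2^{m-1}=\co(m)^{k}\otimes\co(-\ell_1-(m-1)\ell_2).
$$

We use the following consequence of the local Torelli theorem \cite[Ch.~6]{Huy}. The universal deformation space of a K3 surface is smooth, with tangent space isomorphic to $H^{1,1}$. The locus where the class of a non-trivial line bundle remains of type $(1,1)$ is a smooth hypersurface, whose tangent space is the orthogonal complement of that class for the intersection form. The bundle extends over this locus.

By \eqref{numbers}, and since $m\geq2$, the classes of $L$ and $M_1$ are linearly independent. Choose a small disc in the hypersurface of $L$, transverse to that of $M_1$. This gives a holomorphic family $(X_t,L_t)$ such that
\begin{equation}\label{hodge}
c_1(M_1)\ \text{is not of type $(1,1)$ on $X_t$ for $t\neq0$}.
\end{equation}
As $L$ has no higher cohomology, the spaces $H^0(X_t,L_t)$ form a holomorphic vector bundle near $t=0$.

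\subsection{The obstruction}

The next proof follows a rational curve in a divisor of the Hilbert scheme. This idea is familiar from the theory of exceptional divisors on holomorphic symplectic varieties \cite{Mar}; the relation between alternating functions and the Hilbert scheme is that of \cite{Hai}.

\begin{prop}\label{pr:jump}
For all small $t\neq0$, the space of zero modes with $N$ particles has smaller dimension on $(X_t,L_t)$ than on $(X_0,L)$.
\begin{proof}
Zero modes are defined by linear equations which are holomorphic in $t$. A maximal set of equations independent at $t=0$ defines a holomorphic subbundle, which contains the zero modes and equals them at $t=0$. If the statement fails, equality also holds along a sequence $t\to0$, hence for all small $t$. Then $\Psi_0$ extends to a holomorphic family $\Psi_t$ of zero modes. We show that this contradicts \eqref{hodge}.

\smallskip
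\emph{The divisor.} Let $\mathcal Y$ be the open part of the relative Hilbert scheme formed by the subschemes $Z\subset X_t$ of length $N$ that lie locally on a smooth curve. At a point of $Z$ of multiplicity $\mu$, take fibre coordinates $(\xi,\xi')$ such that $\xi$ is a coordinate on that curve. The nearby subschemes have local ideals $(F(\xi),\xi'-G(\xi))$, with $F$ monic of degree $\mu$ and $\deg G<\mu$. The coefficients of these polynomials, for all points of $Z$, together with $t$, are coordinates on $\mathcal Y$.

Evaluate $\Psi_t$ at the points $(\xi_a,G(\xi_a))$, where the $\xi_a$ are the roots of the polynomials $F$. Let $V$ be the product of the Vandermonde determinants of the roots of each $F$. Since $\xi_a-\xi_b$ divides $G(\xi_a)-G(\xi_b)$, the result is divisible by $V^m$. The quotient is symmetric in the roots of each $F$, so it is a local holomorphic function on $\mathcal Y$. Other coordinates and frames change it by a unit. These functions define a divisor $\mathcal D\subset\mathcal Y$.

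In the same way $\Phi_i/V$ defines a divisor $E_i$ in the fibre $Y$ over $t=0$. This function is the determinant of the evaluation map
$$
\mathrm{ev}_i:H^0(X_0,M_i)\to H^0(Z,M_i|_Z).
$$
By construction, $\mathcal D|_Y=E_1+(m-1)E_2$.

\smallskip
\emph{The rational curve.} Let $\Sigma$ be a smooth curve cut out by a section $s$ of $M_1$. It has genus $g$ and canonical bundle $K_\Sigma=M_1|_\Sigma$. Let $J$ be a general line bundle of degree $g+1$ on $\Sigma$. A general bundle of degree at most $g-1$ has no sections, so by \eqref{numbers},
$$
H^0(K_\Sigma\otimes J^{-1})=0,\qquad H^0(M_2|_\Sigma\otimes J^{-1})=0 .
$$
Thus $|J|$ is a pencil. It has no base point $x$, because the bundles $J$ for which some $K_\Sigma\otimes J^{-1}(x)$ has a section form a family of dimension at most $g-1$. The pencil is a smooth rational curve $\Gamma$ in the symmetric product $\Sigma^{(N)}\subset Y$.

Let $Z\in\Gamma$. By the two vanishings, a section of $M_1$ or $M_2$ that vanishes on $Z$ is divisible by $s$. The bundle $M_2\otimes M_1^{-1}=\co(\ell_1-\ell_2)$ is non-trivial of degree zero and has no sections. Hence $\mathrm{ev}_2$ is invertible, while $\ker\mathrm{ev}_1=\IC s$. So $\Gamma$ lies in $E_1$ and does not meet $E_2$.

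\smallskip
\emph{Its normal bundle.} We have $T_ZY=\mathrm{Hom}(I_Z,\co_Z)$. Locally $I_Z$ is generated by a regular sequence beginning with $s$. The map $v\mapsto v(s)$ is therefore onto $H^0(M_1|_Z)$, and its kernel is $T_Z\Sigma^{(N)}$. Since $\mathrm{ev}_1$ has corank one, the derivative of its determinant along $v$ is, up to a non-zero factor, the class of $v(s)$ in its cokernel. It follows that $E_1$ is smooth along $\Gamma$, and that there is an exact sequence
$$
0\to N_{\Gamma/\Sigma^{(N)}}\to N_{\Gamma/E_1}\to\big(H^0(M_1)/\IC s\big)\otimes\co_\Gamma\to0 .
$$
The first bundle is trivial too, because $\Gamma$ is a fibre of the Abel--Jacobi map, which is a submersion at non-special divisors. Hence $H^1(\Gamma,N_{\Gamma/E_1})=0$.

\smallskip
\emph{The contradiction.} Near $\Gamma$ the central fibre of $\mathcal D$ is the smooth divisor $E_1$, so there $\mathcal D$ is a manifold and $t$ is a submersion on it. Kodaira's stability theorem \cite{Kod} says that a compact submanifold of a fibre of a holomorphic submersion, whose normal bundle in that fibre has $H^1=0$, extends to a family of submanifolds of the nearby fibres. We obtain curves $\Gamma_t$ of subschemes of $X_t$. The universal subschemes over them form a proper flat family of curves $\Sigma_t\subset\Gamma_t\times X_t$. Its central member is the graph of the pencil, which is isomorphic to $\Sigma$. For small $t$ the curves $\Sigma_t$ are then smooth, and the holomorphic maps $\Sigma_t\to X_t$ deform the inclusion of $\Sigma$. The class $c_1(M_1)=[\Sigma]$ is thus of type $(1,1)$ on $X_t$, against \eqref{hodge}.
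\end{proof}
\end{prop}

\begin{prop}\label{pr:small}
There is an asymptotically flat sequence of surfaces whose Hamiltonians $H^X$ have strictly positive eigenvalues tending to zero.
\begin{proof}
By App.~\ref{se:berg}, the surface $X_0$ with the bundles $L$ above is asymptotically flat as $k\to\infty$. The same appendix shows that this persists if for each $k$ we pass to $(X_t,L_t)$ with $t$ small enough, and that for fixed $k$ the finite matrix $H^{X_t}$ on $\cf_N$ is continuous at $t=0$. By Prop.~\ref{pr:jump} its kernel drops in dimension for $t\neq0$. For small $t\neq0$ it has therefore an eigenvalue in $(0,1/k)$.
\end{proof}
\end{prop}

\begin{rema}
The example has a heuristic reading, which is not used in the proofs. The factors of a Laughlin state couple to an internal gauge field \cite{Wen}, and $c_1(M_1)-c_1(M_2)$ is a flux of this field. Its $(0,2)$ part costs an energy which can be turned on continuously, as for a massless field. On a Riemann surface there are no $(0,2)$ forms.
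\end{rema}

\section{The locality of the gap}\label{se:loc}

Throughout this section we assume that $H^\flat$ has a gap $\gamma>0$ on the whole Fock space; the dimension $d$ is arbitrary. We localize this assumption, first in space and then to finitely many orbitals, and apply it in a chart of a curved manifold. Every error term has to vanish on zero modes, since the eigenvalues to be excluded may be arbitrarily small.

\subsection{A weighted inequality}

On $\IC^d$, let $\chi(y)=(1+\delta^2|y|^2)^{-d}$. The following is a commutator estimate in the spirit of \cite{CT}.

\begin{lemm}\label{le:weight}
For all sufficiently small $\delta>0$, all $N$ and all $\Psi\in\cf_N(\fh)$, the function $\eta=B\Psi$ satisfies
$$
\hs{\chi\eta}{A\chi\eta}\geq\tfrac12\gamma\,\norm{\chi\eta}^2 .
$$
\begin{proof}
Let $S=(A+c_0)^{-1}$, so that $0<S\leq1$. Choose a real $f\in C_c^\infty(\mathbb R)$ which vanishes on $[0,(\gamma+c_0)^{-1}]$ and satisfies $s^{-1}-c_0+f(s)^2\geq\frac34\gamma$ for $0<s\leq1$. With $F=f(S)$ we have
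$$
A+F^2\geq\tfrac34\gamma,\qquad F\eta=0 .
$$
The second relation follows from \eqref{inter} and the gap, because $B$ vanishes on $\ker H^\flat$.

Write $\ad^\beta$ for the iterated commutators with the real coordinates of $y$. For $\beta\neq0$, the operator $\ad^\beta A$ has kernel $(y-y')^\beta\cc(y,y')$. By \eqref{ker}, \eqref{coerc} and the Schur test, $S^{1/2}(\ad^\beta A)S^{1/2}$ is bounded uniformly in $N$. From $\ad S=-S(\ad A)S$ and the Leibniz rule, so is each $\ad^\beta S$. Duhamel's formula then gives $\norm{\ad^\beta e^{itS}}\leq C_\beta(1+|t|)^{|\beta|}$. By Fourier inversion, each $\ad^\beta F$ is bounded uniformly in $N$.

Now $\chi^{-1}=Q(\delta y)$, where $Q$ is a polynomial and all $\partial^\beta Q/Q$ are bounded. Moving $Q(\delta y)$ through $F$ gives
$$
0=\chi F\eta=F\chi\eta+\sum\nolimits_{0<|\beta|\leq2d}\frac{(-\delta)^{|\beta|}}{\beta!}\,\frac{\partial^\beta Q}{Q}(\delta y)\,(\ad^\beta F)\chi\eta .
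$$
Hence $\norm{F\chi\eta}\leq C\delta\norm{\chi\eta}$, and it suffices to take $C^2\delta^2\leq\gamma/4$.
\end{proof}
\end{lemm}

\subsection{The restriction to finitely many orbitals}

For a bounded radial function $\theta\geq0$, put $p_\theta=\int\theta(y)\sum_\alpha\kb{b^y_\alpha}{b^y_\alpha}\,\dd y$. This operator is supported on $\ct$ and preserves the degree. By \eqref{wick}, Lemma~\ref{le:weight} says that
\begin{equation}\label{Z}
\sum\nolimits_{j=2}^4\LL_j(\zeta_j)\geq\tfrac12\gamma\,\LL_2(p_{\chi^2}),
\end{equation}
where, with $\sigma_{23}$ the flip of the last two factors,
$$
\zeta_2=2p_\chi^2,\qquad
\zeta_3=4(-1)^m(p_\chi\otimes1)\sigma_{23}(p_\chi\otimes1),\qquad
\zeta_4=p_{\chi^2}\otimes p .
$$
The first two terms come from $\cc$ and the last from $H^\flat$. The operator $\zeta_j$ is bounded, preserves the degree, and is supported on $\ct_j$, where
$$
\ct_2=\ct,\qquad\ct_3=\ct\otimes\fh,\qquad\ct_4=\ct\otimes\ct .
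$$
Let $p^M_\theta$ be $p_\theta$ cut off to degree at most $M$. Define $\zeta^M_j$ by the same formul{\ae}, with each of $p,p_\chi,p_{\chi^2}$ cut off. These operators involve only the space $\cp_M\subset\fh$ of polynomials of degree at most $M$. We write $\deg$ for the degree operator.

\begin{lemm}\label{le:cut}
With $w=p^M_{\chi^2}$, on $\cf(\cp_M)$ one has
$$
\sum\nolimits_{j=2}^4\LL_j(\zeta^M_j)\geq\tfrac12\gamma\Big(\LL_2(w)-\tfrac1M\LL_2(w\deg)-\tfrac1M\LL_3(w\otimes\deg)\Big).
$$
\begin{proof}
The right side equals $\frac12\gamma\,\LL_2(w)(1-D/M)$, with $D$ the total degree, and both sides commute with $D$. Where $D\leq M$ the cut-off has no effect, and \eqref{Z} applies. Where $D>M$ the right side is non-positive. The left side is always non-negative: if $B^M_\alpha(y)$ annihilates the part of $b^y_\alpha$ of degree at most $M$, then by \eqref{wick} it equals
$$
\LL_2(p^M_\chi)^2+\tfrac12\iint\big(\chi(y)-\chi(y')\big)^2\sum\nolimits_{\alpha,\beta}\big|B^M_\beta(y')B^M_\alpha(y)\big|^2\,\dd y\,\dd y' ,
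$$
with the notation $|T|^2=T^*T$.
\end{proof}
\end{lemm}

\subsection{The passage to curved manifolds}

\begin{prop}\label{pr:transfer}
Suppose that $H^\flat$ has a gap, and let $X_k$ be an asymptotically flat sequence. Then no sequence of strictly positive eigenvalues $\lambda_k$ of $H^{X_k}$, with any numbers of particles, tends to zero.
\begin{proof}
Suppose that $\lambda_k\to0$. Let $\Psi_k$ be eigenvectors and $\eta_k=B\Psi_k$, so that $\eta_k\neq0$ and $A\eta_k=\lambda_k\eta_k$. Normalize by $\sup_x\norm{\eta_k(x)}=1$, and choose $x_k$ with $\norm{\eta_k(x_k)}\geq\frac12$.

\smallskip
\emph{Estimates on $X_k$.} Let $h_k=\sup_x\hs{\eta_k(x)}{H^{X_k}\eta_k(x)}$, which is finite. Pair the eigenvalue equation at $x$ with $\eta_k(x)$. By \eqref{ker}, $h_k\leq\lambda_k+C(C_\kappa+\kappa h_k)$. Taking $\kappa$ small bounds $h_k$. Hence, for all $x,w$ and all indices of length less than $m$,
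\begin{equation}\label{bounds}
\norm{B_\alpha(x)\Psi_k}\leq1,\quad
\norm{a(e^w_\beta)B_\alpha(x)\Psi_k}\leq C,\quad
\int\norm{B_\beta(w)B_\alpha(x)\Psi_k}^2\dd w\leq C .
\end{equation}
Put $\chi_k(x)=(1+\delta^2\dist(x,x_k)^2)^{-d}$. Then
$$
\hs{\chi_k\eta_k}{A\chi_k\eta_k}=\lambda_k\norm{\chi_k\eta_k}^2+\hs{\chi_k\eta_k}{(\cc-\chi_k\cc\chi_k^{-1})\chi_k\eta_k}.
$$
We have $|1-\chi_k(x)/\chi_k(x')|\leq e^{d\delta\dist(x,x')}-1$. For small $\delta$, by \eqref{ker} and \eqref{coerc}, the last term is thus at most $C\delta\hs{\chi_k\eta_k}{(A+c_0)\chi_k\eta_k}$. We can therefore fix $\delta>0$ such that Lemma~\ref{le:weight} holds and, for all large $k$,
\begin{equation}\label{upper}
\hs{\chi_k\eta_k}{A\chi_k\eta_k}\leq\tfrac14\gamma\,\norm{\chi_k\eta_k}^2 .
\end{equation}

\smallskip
\emph{The limiting densities.} We work in the chart at $x_k$. Let $v\in\fh^{\otimes j}$ be a finite combination of products of flat vectors $e^y_\alpha$. Replacing each of them by $\hat e^y_\alpha$ defines, for $k$ large, a tensor $\hat v$ and a vector
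$$
u_k(v)=a(\hat v)\Psi_k .
$$
Call \emph{test vectors} the following elements of $\ct_2$, $\ct_3$ and $\ct_4$, with $|\alpha|,|\beta|<m$:
$$
b^y_\alpha,\qquad b^y_\alpha\otimes e^{y'}_\beta,\qquad b^y_\alpha\otimes b^{y'}_\beta .
$$
Let $F_k(z_1,\dots,z_j)$ be the vector-valued local expression of $\Psi_k$ in its first $j$ variables, scaled so that $u_k(v)$ is the functional $\hs v{\cdot\,}$ applied to $F_k$. Consider the holomorphic functions
\begin{equation}\label{holo}
(\partial_2^\alpha F_k)(y,y),\qquad
(\partial_2^\alpha\partial_3^\beta F_k)(y,y,y'),\qquad
(\partial_2^\alpha\partial_4^\beta F_k)(y,y,y',y').
\end{equation}
They are related to the values of $u_k$ on test vectors by invertible triangular matrices, which are continuous in $y,y'$ and independent of $k$. By \eqref{bounds} and Lemma~\ref{le:chart} they are bounded in $L^2$ on compact sets, hence locally bounded, as $k\to\infty$.

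Let $\ct_{j,l}$ be the finite-dimensional part of $\ct_j$ of degree $l$. Its elements are orthogonal to every polynomial for which the corresponding functions \eqref{holo} vanish. So for $v\in\ct_{j,l}$ the vector $u_k(v)$ is a fixed combination of Taylor coefficients of \eqref{holo}, and it stays bounded. Passing to a subsequence, we get operators $\rho_{j,l}\geq0$ on $\ct_{j,l}$ with
$$
\hs{v'}{\rho_{j,l}\,v}=\lim\nolimits_k\hs{u_k(v)}{u_k(v')} .
$$
If $v$ is a test vector with homogeneous parts $v_l$, then $u_k(v)=\sum_lu_k(v_l)$. For $|y|,|y'|\leq R$ and $k$ large, the Cauchy estimates for \eqref{holo} on a larger ball give $\norm{u_k(v_l)}\leq C_R2^{-l}$. Therefore, for test vectors $v,v'\in\ct_j$ and locally uniformly in their base points,
\begin{equation}\label{conv}
\int_0^{2\pi}\hs{u_k(e^{i\theta\deg}v)}{u_k(e^{i\theta\deg}v')}\frac{\dd\theta}{2\pi}\ \longrightarrow\ 
\rho[v,v']:=\sum\nolimits_l\hs{v'_l}{\rho_{j,l}\,v_l}.
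\end{equation}
Up to a phase, $e^{i\theta\deg}$ just rotates the base points of a test vector. Writing $\rho[v]=\rho[v,v]$, we get from \eqref{bounds} and Lemma~\ref{le:chart}, for all $y,y'$,
\begin{equation}\label{rhob}
\rho[b^y_\alpha]\leq C,\qquad
\rho[b^y_\alpha\otimes e^{y'}_\beta]\leq C,\qquad
\int\rho[b^y_\alpha\otimes b^{y'}_\beta]\,\dd y'\leq C .
\end{equation}

These bounds imply
\begin{equation}\label{growth}
\tr\rho_{j,l}\leq C(1+l)^{2d}.
\end{equation}
Indeed, by Lemma~\ref{le:comp}, the integral of $\kb{v_l}{v_l}$ over all test vectors is at least $c$ on $\ct_{j,l}$. The formula for $W(y)$ gives $\norm{2^{-\deg}v}\leq Ce^{-r^2/4}$, where $r$ is the length of $y$, respectively of $(y,y')$. Thus $\norm{v_l}\leq C2^le^{-r^2/4}$. The integral over a ball $r^2\leq C(1+l)$ is then still at least $c/2$. Taking the trace against $\rho_{j,l}$ and using \eqref{rhob} gives \eqref{growth}.

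\smallskip
\emph{The upper bound in the limit.} Define
$$
\mathcal E=\sum\nolimits_l\tr(p_{\chi^2}\rho_{2,l})=\int\chi(y)^2\sum\nolimits_\alpha\rho[b^y_\alpha]\,\dd y,\qquad
\mathcal Z=\sum\nolimits_{j=2}^4\sum\nolimits_l\tr(\zeta_j\rho_{j,l}).
$$
Both series converge absolutely. For $\mathcal E$ and for $j=4$ this is immediate from \eqref{rhob}. For $j=2,3$, by \eqref{contr}, $\zeta_j$ is an integral over $(y,y')$ of operators $\kb v{v'}$ made of test vectors, with coefficients bounded by $C\chi(y)\chi(y')e^{-c|y-y'|}$. Moreover $\sum_l|\hs{v'_l}{\rho_{j,l}v_l}|\leq(\rho[v]\rho[v'])^{1/2}\leq C$. Also $\mathcal E>0$, since its integrand is continuous and at least $\frac14$ at the origin.

We claim that
\begin{equation}\label{limits}
\norm{\chi_k\eta_k}^2\to\mathcal E,\qquad
\liminf\nolimits_k\hs{\chi_k\eta_k}{A\chi_k\eta_k}\geq\mathcal Z .
\end{equation}
Restrict all integration variables to the image of $|y|\leq R$ under the chart. The term with $H^{X_k}$ has a non-negative integrand, so it can only decrease. By \eqref{ker} and the bound on $h_k$, the integrand of the term with $\cc$ is at most $C\chi_k(x)\chi_k(x')e^{-c\dist(x,x')}$ in modulus. Hence that term, and the norm, change by amounts which tend to zero as $R\to\infty$, uniformly in $k$.

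For fixed $R$, the measure, the weight $\chi_k$ and the inner products of the $\hat e^y_\alpha$ converge to their flat counterparts. The sums over indices are unchanged by unitary mixing of the $B_\alpha(x)$ at each point, so by Lemma~\ref{le:chart} we may replace $B_\alpha(\varphi_{x_k}(y))$ by $a(\hat b^y_\alpha)$. Up to $o(1)$ we are left with the integrals defining $p_{\chi^2}$ and $\zeta_j$, restricted to $|y|,|y'|\leq R$, with $\hs{u_k(v)}{u_k(v')}$ in place of $\kb v{v'}$. These integrals are invariant under $e^{i\theta\deg}$, so \eqref{conv} applies to them. Letting $k\to\infty$ and then $R\to\infty$ proves \eqref{limits}. With \eqref{upper} we obtain
\begin{equation}\label{last}
\mathcal Z\leq\tfrac14\gamma\,\mathcal E .
\end{equation}

\smallskip
\emph{The lower bound in the limit.} Fix $0<\tau<1$ and $M$. Let $T_k:\fh(X_k)\to\cp_M$ take the Taylor polynomial of degree $M$ in the chart at $x_k$ and then apply $\tau^{\deg+1}$. By Def.~\ref{de:flat}(i) the vectors $e^{x_k}_\alpha$, for $|\alpha|\leq M$, are asymptotically orthonormal. Hence $T_k$ is a contraction for large $k$.

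Pull back Lemma~\ref{le:cut} by $T_k$, as allowed by Lemma~\ref{le:loss}. Take the expectation in $\Psi_k$ and let $k\to\infty$. Each term $\LL_j(w_j)$ in that inequality has $w_j$ of finite rank, degree preserving and supported on $\ct_j$. It thus becomes $\sum_l\tau^{2(l+j)}\tr(w_j\rho_{j,l})$.

Next let $M\to\infty$. The cut-off operators are uniformly bounded and agree with the original ones in degrees $l\leq M$. By \eqref{growth} the series $\sum_l(1+l)\tau^{2l}\tr\rho_{j,l}$ converge, so the two terms with a factor $1/M$ disappear and
$$
\sum\nolimits_{j=2}^4\sum\nolimits_l\tau^{2(l+j)}\tr(\zeta_j\rho_{j,l})\geq\tfrac12\gamma\sum\nolimits_l\tau^{2(l+2)}\tr(p_{\chi^2}\rho_{2,l}).
$$
Finally let $\tau\to1$. By absolute convergence, $\mathcal Z\geq\frac12\gamma\,\mathcal E$. Since $\mathcal E>0$, this contradicts \eqref{last}.
\end{proof}
\end{prop}

\section{The spectrum of the Hall Hamiltonians}\label{se:spec}

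We now put the last two sections together, first in flat space and then on the Hopf bundles.

\subsection{The flat space}

\begin{theo}\label{th:flat}
For all $d\geq2$ and $m\geq2$, the spectrum of $H$ on $\cf(\fh)$ is $[0,\infty)$.
\begin{proof}
For $d=2$, Props.~\ref{pr:small} and \ref{pr:transfer} show that $H^\flat$ has no gap. By Lemma~\ref{le:comp}, neither has $H$. For $d>2$, the functions which depend only on the first two coordinates of each particle form an invariant subspace, on which $H$ is the operator for $d=2$. So in all cases $H$ has arbitrarily small positive eigenvalues.

Let $\Psi,\Psi'$ be unit eigenvectors with $N,N'$ particles and eigenvalues $\lambda,\lambda'$. Let $\Theta_y$ be the projection of $\Psi\otimes W(y)\Psi'$ on $\cf_{N+N'}$. As $|y|\to\infty$ the operators $W(y)$ tend weakly to zero, so $\norm{\Theta_y}^2\to\binom{N+N'}{N}^{-1}$. Also $P(1\otimes W(y))\to0$ strongly, because $P$ has finite rank in the variable $u$, which is translated to infinity. Hence $(H-\lambda-\lambda')\Theta_y\to0$, and $\lambda+\lambda'\in\spec(H)$.

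The eigenvalues are dense in the spectrum, which is therefore closed under addition. A closed additive subset of $[0,\infty)$ with arbitrarily small positive elements is the whole half-line.
\end{proof}
\end{theo}

For fermions, the absence of a gap is a property of the zero modes and not of the particular interaction. The operators below include all sums of many-body pseudopotentials with bounded relative angular momentum.

\begin{prop}
Let $m\geq3$ be odd and $d\geq2$. Let $v_1,\dots,v_r$ be antisymmetric polynomials, each in any number of particles. If
$$
\widetilde H=\sum\nolimits_i\int a(W(y)v_i)^*\,a(W(y)v_i)\,\dd y
$$
has the same kernel as $H$, then it has no gap.
\begin{proof}
Each $v_i$ is orthogonal to $\ker H$, so it is the image under $H$ of a polynomial. It is thus the antisymmetrization of a finite sum of tensors $b\otimes f_1\otimes\dots\otimes f_j$, with $b\in\ct$. Fermionic annihilators are bounded, so $\norm{a(W(y)v_i)\Psi}^2\leq C\sum_b\norm{a(W(y)b)\Psi}^2$. Integrating as in Lemma~\ref{le:comp} gives $\widetilde H\leq CH$. As the kernels agree, a gap for $\widetilde H$ would give one for $H$.
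\end{proof}
\end{prop}

\subsection{The projective spaces}

To reach the Laughlin filling factor, we place an excited cluster inside a large hole in the Laughlin liquid. The next lemma controls the interaction between the two.

\begin{lemm}\label{le:far}
For each $D$ there is $C$, independent of $n$, such that in $\fh_n\otimes\fh_n$
$$
\norm{P(z_1^\alpha z_2^\beta)}^2\leq C(1+l)^C\,2^{-l}\,\norm{z_1^\alpha z_2^\beta}^2,\qquad\text{for}\quad|\alpha|\leq D,\quad 2D\leq l=|\beta|\leq n .
$$
\begin{proof}
Let $\beta'=\lfloor\beta/2\rfloor$, componentwise. Expand the factor $z_2^{\beta'}$ in powers of $z_2-z_1$ and drop the terms of order at least $m$. Modulo $\ker P$, this turns $z_1^\alpha z_2^\beta$ into a combination of the monomials
$$
z_1^{\alpha+\beta'-\nu}z_2^{\beta-\beta'+\nu},\qquad\nu\leq\beta',\quad|\nu|<m,
$$
with coefficients at most $C(1+l)^m$. The degrees $i,i'$ of such a monomial in $z_1,z_2$ lie between $|\alpha|$ and $l$ and add up to $|\alpha|+l$. Hence $(n-i)!\,(n-i')!\leq(n-|\alpha|)!\,(n-l)!$. By \eqref{norms}, its squared norm is at most $C(1+l)^C\binom{\beta}{\beta'}^{-1}\norm{z_1^\alpha z_2^\beta}^2$. Finally, $\binom\beta{\beta'}\geq2^l(1+l)^{-d}$.
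\end{proof}
\end{lemm}

\begin{theo}\label{th:proj}
Let $d\geq2$ and $m\geq2$. For all $\lambda\geq0$ and $\varepsilon>0$ there is an integer $K$ such that $H_{N,n}$ has an eigenvalue within $\varepsilon$ of $\lambda$ whenever
$$
K\leq N\leq N_L(n)-K .
$$
In particular, the gap above the ground states tends to zero along any sequence with $N\to\infty$ and $N_L(n)-N\to\infty$.
\begin{proof}
By Theorem~\ref{th:flat} and Lemma~\ref{le:lim} we can fix $N_1$ and $D$ with the following property. For all large $n$, the operator $H_{N_1,n}$ has a unit eigenvector $\Psi$ of total degree $D$, whose eigenvalue $\lambda_n$ is within $\varepsilon/2$ of $\lambda$.

Let $R>2D$. Choose $N-N_1$ monomials with degrees between $R$ and $\lfloor n/m\rfloor$. This is possible if $K\geq N_1$ and $K\geq\binom{R-1+d}{d}$. Let $\Xi$ be the normalized $m$-th power of their Slater determinant. It is a homogeneous zero mode and has no particle of degree less than $R$. In each of its monomials, the particles of degree $l$ receive distinct monomials of degree at most $l$ from the first determinant, so there are at most $\binom{l+d}{d}$ of them. If $\Pi_l$ is the projection on degree $l$, the one-particle density matrices thus satisfy
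$$
\varrho_\Psi\leq N_1\sum\nolimits_{l\leq D}\Pi_l,\qquad
\varrho_\Xi\leq\sum\nolimits_{l\geq R}\binom{l+d}{d}\Pi_l .
$$
By Lemma~\ref{le:far}, $\vartheta^2:=\tr\big(P(\varrho_\Psi\otimes\varrho_\Xi)\big)$ tends to zero as $R\to\infty$, uniformly in $n$ and $N$.

The states $\Psi$ and $\Xi$ occupy orthogonal sets of orbitals, so their product $\Theta=\Psi\cdot\Xi$ in the Fock algebra is a unit vector. Write $H_{N,n}=\frac12\sum_ba(b)^*a(b)$, where $b$ runs over an orthonormal basis of $P\cf_2(\fh_n)$. Since $a(b)\Xi=0$,
$$
a(b)\Theta=(a(b)\Psi)\cdot\Xi+r_b,
$$
where $r_b$ is the term in which one particle is removed from each factor. One has $\sum_b\norm{r_b}^2\leq4\vartheta^2$. The operator $a(b)^*$ is a multiplication in the Fock algebra, so $(H_{N,n}-\lambda_n)\Theta=\frac12\sum_ba(b)^*r_b$. The Cauchy--Schwarz inequality gives
$$
\norm{(1+H_{N,n})^{-1/2}(H_{N,n}-\lambda_n)\Theta}\leq\sqrt2\,\vartheta .
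$$
Some eigenvalue $\mu$ then satisfies $|\mu-\lambda_n|\leq\vartheta\sqrt{2(1+\mu)}$. For $R$ large this forces $|\mu-\lambda_n|<\varepsilon/2$. Fix such an $R$, and enlarge $K$ so that $N_L(n)\geq2K$ makes $n$ as large as required. The last assertion follows by taking $\lambda=2\varepsilon$.
\end{proof}
\end{theo}

\begin{rema}
The proof is by contradiction and gives no rate for the closing of the gap. For the same reason we have no control of $K$, and the sectors with $N_L(n)-N$ bounded remain open.
\end{rema}

\appendix

\section{Background material}\label{se:app}

\subsection{Second quantization}\label{se:fock}

Let $\fh_1$ be any Hilbert space. For $v\in\fh_1^{\otimes j}$, the operator $a(v):\cf_N\to\cf_{N-j}$ is $\sqrt{N!/(N-j)!}$ times the contraction of the first $j$ factors with $v$. Thus $a(v\otimes v')=a(v')a(v)$. For a bounded operator $w$ on $\fh_1^{\otimes j}$, the operator $\LL_j(w)$ is the sum of the copies of $w$ over all ordered $j$-tuples of distinct particles. Then $\LL_j(\kb v{v'})=a(v)^*a(v')$. For $b,b'\in\cf_2$, the canonical commutation or anticommutation relations give
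\begin{equation}\label{wick}
[a(b),a(b')^*]=2\hs b{b'}+4(-1)^m\,\LL_1\Big((\langle b|\otimes1)\,\sigma_{23}\,(|b'\rangle\otimes1)\Big),
\end{equation}
and the contraction on the right is computed from
\begin{equation}\label{contr}
(\langle f\otimes g|\otimes1)\,\sigma_{23}\,(|f'\otimes g'\rangle\otimes1)=\hs f{f'}\,\kb{g'}{g}.
\end{equation}

\begin{lemm}\label{le:loss}
Let $T:\fh_1\to\fh_2$ be a contraction. If a finite sum $\sum_j\LL_j(w_j)$ is non-negative on $\cf(\fh_2)$, then $\sum_j\LL_j(T^{*\otimes j}w_jT^{\otimes j})$ is non-negative on $\cf(\fh_1)$.
\begin{proof}
The map $f\mapsto Tf\oplus(1-T^*T)^{1/2}f$ is an isometry. It induces an isometry of $\cf(\fh_1)$ into $\cf(\fh_2\oplus\fh_1)=\cf(\fh_2)\otimes\cf(\fh_1)$. The second sum is the compression of $\sum_j\LL_j(w_j)\otimes1$ by this isometry.
\end{proof}
\end{lemm}

\subsection{Bergman kernels}\label{se:berg}

Let $X_0$ be a compact complex manifold with Hermitian holomorphic line bundles $L'$ and $L''$, the first of positive curvature. Put $L_k=L'^{\,k}\otimes L''$. Use $k$ times the K\"ahler metric of $L'$, normalized so that the weight $e^{-|z|^2}$ would give the Euclidean metric. With these conventions the reproducing kernel $\mathcal K_k$ has the following two properties:
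\begin{itemize}
\item $|\mathcal K_k(x,x)|\to1$ uniformly in $x$ (the leading term of the expansion in \cite{DLM});
\item $|\mathcal K_k(x,x')|\leq Ce^{-c\dist(x,x')}$ for all $x,x'$ and all large $k$ \cite{MM}.
\end{itemize}
Cover $X_0$ by finitely many coordinate patches with frames. A chart at $x$ is obtained from one of them by an affine change of coordinates which makes the rescaled metric Euclidean at $x$. Multiply the frame by the exponential of a quadratic polynomial, chosen to remove the pluriharmonic terms of order at most two from the logarithm of its length. The metric and the frame then converge as in Def.~\ref{de:flat}(i). The kernel converges on the diagonal, hence locally uniformly: it is locally bounded, and any limit is holomorphic in $(z,\bar w)$ and so determined by its diagonal. The volume bound holds on every compact manifold and is invariant under scaling. The sequence is therefore asymptotically flat.

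Now fix a large $k$, and let $(X_t,L_t)$ be a holomorphic deformation of $(X_0,L_k)$. Trivialize it smoothly, and keep the Riemannian and Hermitian metrics fixed. After shrinking, the patches and frames extend holomorphically to the family. Using the same linear maps and quadratic polynomials, we get charts and frames on $X_t$, centred at each $x$, which converge as $t\to0$, uniformly in $x$. The spaces of holomorphic sections form a vector bundle, so they have orthonormal bases which converge smoothly. Hence the reproducing kernel, the vectors $e^x_\alpha$ and the matrix $H^{X_t}$ on any fixed $\cf_N$ are continuous at $t=0$.

For fixed $k$ the diameter is finite, so for small $t$ the exponential bound persists with $2C$ in place of $C$. We may also require the data in Def.~\ref{de:flat}(i) to change by at most $1/k$ on $|z|\leq R_k/2$. Any choice of such a $t$ for each $k$ gives again an asymptotically flat sequence.

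\end{document}
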